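\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathbf D}}

\begin{document}

\title{Regulous solutions of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{defn}\label{reg}
Let $X$ be a real affine variety. A function $\phi:X(\R)\to\R$ is {\it regulous} if it is continuous and $X(\R)$ is a finite disjoint union of sets $S(\R)$, where $S\subset X$ is a locally closed subvariety and $\phi|_{S(\R)}$ comes from a regular function on $S$. For smooth $X$ these are the rational functions that extend continuously to all real points \cite{kn, fhmm}. We look for regulous solutions $\phi=(\phi_1,\dots,\phi_r)$ of a linear system
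$$
A\cdot\phi=b
\eqno{(\ref{reg}.1)}
$$
whose coefficients are polynomial or, more generally, regulous. It is not enough to have a continuous solution. For instance, the following variant of an equation of Koll\'ar and Nowak \cite{kn} on $\R^3$,
$$
x_1^3x_2\,\phi_1+(x_1^3-ux_2^3)\,\phi_2=x_1^4,
\eqno{(\ref{reg}.2)}
$$
has the continuous solution
$$
\phi_1=u^{1/3},\qquad
\phi_2=\frac{x_1^3}{x_1^2+u^{1/3}x_1x_2+u^{2/3}x_2^2},
\eqno{(\ref{reg}.3)}
$$
where $\phi_2:=0$ if $x_1=0$. It has no regulous solution.
\end{defn}

The question of continuous solvability was raised by Brenner \cite{bre}. It was answered over $\C$ by Koll\'ar \cite{kol} and over $\R$ by Fefferman and Koll\'ar \cite{fk}, who also showed that a solvable polynomial equation has a continuous semialgebraic solution. Even arc-analytic solutions need not exist \cite{as}. On the positive side, Kucharz and Kurdyka \cite{kk17} proved that on a nonsingular surface an equation with a continuous solution has a regulous one. In their survey \cite{kk18} they raise the problem of deciding which linear equations have regulous solutions. As far as we know, no criterion was available in dimension $\geq3$.

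We solve this problem and draw two further conclusions.
\begin{itemize}
\item We give a necessary and sufficient condition for regulous solvability on any affine variety, over $\R$ and over $p$-adic fields (\ref{main}). It can be checked by an algorithm (\ref{decide}).
\item We list all real varieties on which continuous solvability implies regulous solvability (\ref{classif}). Normal surfaces are among them.
\item In Brenner's original problem over $\C$, the continuous coefficients can always be chosen to be rational in $z$ and $\bar z$ (\ref{complex}).
\end{itemize}

The method comes from \cite{kol}. There a linear system is viewed as a descent problem and is modified, using blow-ups, fiber products and induction on the dimension, until it can be decided at finitely many points at a time. Over $\C$ all points of a fiber impose conditions, while for continuous solutions over $\R$ only the real points do. Regulous solutions lie between these two cases. At each stage one has to use the complex points on the Zariski closure of the real points, and no others. The point is that these conditions suffice.

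We do not treat regulous solutions of class $C^m$ for $m\geq1$; see \cite{ban} for the extension problem in that class.

\subsection*{Descent problems}{\ }

\begin{say}[Conventions]\label{conv}
Throughout, $k$ is $\R$, $\C$ or a finite extension of $\Q_p$. Varieties are reduced, separated and of finite type over $k$; they may be reducible. Limits and continuity refer to the analytic topology on $k$-points. Regulous functions on $X(k)$ are defined as in (\ref{reg}). We use resolution of singularities and the following standard facts.
\begin{enumerate}
\item If $Y$ is smooth and $U\subset Y$ is Zariski open and dense, then $U(k)$ is dense in $Y(k)$. In particular, the $k$-points of an irreducible variety are Zariski dense iff there is a smooth $k$-point.
\item A proper morphism induces a proper map on $k$-points.
\item If $k\neq\C$, there are anisotropic forms of degree $\geq2$ in any number of variables. (Substitute a binary norm form into itself.)
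\end{enumerate}

A point $z$ of the scheme $X$ is {\it $k$-dense} if the $k$-points are Zariski dense in its closure $\bar z$. For $k=\R$ this means that the residue field $k(z)$ is formally real. Morphisms map $k$-dense points to $k$-dense points.

If $\phi$ is regulous and $z$ is $k$-dense, then $\phi$ agrees with a unique rational function on the $k$-points of a dense open subset of $\bar z$. We call this function the {\it value} $\phi(z)\in k(z)$.
\end{say}

\begin{defn}\label{desc}
Let $X$ be an affine variety. A {\it descent problem} over $X$ is a pair
$$
\D=\bigl(p:Y\to X,\ L\subset\OO_Y^{r+1}\bigr),
$$
where $p$ is a morphism of varieties and $L$ is a subbundle. For a point $y$ of $Y$ with values in a field $K$, set
$$
H(y):=\{v\in K^r:(v,1)\in L(y)\}.
$$
This is an affine subspace, possibly empty. A {\it solution} of $\D$ is a map $\phi:X(k)\to k^r$ such that $\phi(p(y))\in H(y)$ for all $y\in Y(k)$. Descent problems over $X$ can be added, by taking the disjoint union of the varieties $Y$.

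The system (\ref{reg}.1) is of this form. Let $Y$ be the disjoint union of strata that cover $X(k)$ and on which the matrix $(A,-b)$ is regular of constant rank. Let $L$ be the kernel of this matrix.

For a $k$-dense point $z\in X$ set
$$
\D(z):=\{v\in k(z)^r: v\in H(y)\mbox{ for every $k$-dense $y\in p^{-1}(z)$}\}.
$$
If $x\in X(k)$, then $\D(x)$ is the intersection of the $H(y)$ over the $k$-points $y$ above $x$.
\end{defn}

The criterion is obtained by cutting down the spaces $\D(z)$, starting with the generic points of $X$.

\begin{defn}\label{flat}
Let $z'\in X$ be $k$-dense. A {\it $k$-divisor over $z'$} is a prime divisor $E$ with Zariski dense $k$-points on a smooth irreducible variety $W$ that has a birational morphism to $\overline{z'}$. It gives a discrete valuation ring $\OO_E\subset k(z')$. The image $z\in X$ of the generic point of $E$ is the {\it center} of $E$. It is $k$-dense, $k(z)\subset k(E)$, and $\dim\bar z<\dim\overline{z'}$.

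By descending induction on $\dim\bar z$, define
$$
\D^\flat(z)\subset\D(z)
$$
to be the set of those $v\in\D(z)$ with the following property. For every $k$-dense $z'$ and every $k$-divisor $E$ over $z'$ with center $z$, the vector $v$ is the residue of some element of $\D^\flat(z')\cap\OO_E^r$.
\end{defn}

\begin{exmp}\label{exmp}
Consider (\ref{reg}.2). Parametrize the surface $x_1^3=ux_2^3$ by $(x_1,x_2,u)=(ts,s,t^3)$. At its generic point the equation gives $\phi_1=t$. The $\R$-divisor $(s=0)$ is centered at the generic point $z$ of the $u$-axis. Since $t\notin\R(u)$, we get $\D^\flat(z)=\emptyset$.

An obstruction of a different kind appears in
$$
(1+u)x_2^3\,\phi_1+(x_1^2-ux_2^2)\,\phi_2=x_2^3.
$$
Here $\phi_1=1/(1+u)$ at the generic point of the Whitney umbrella $x_1^2=ux_2^2$, and therefore also at the generic point of the $u$-axis. This function has a pole at $x=(0,0,-1)$, so $\D^\flat(x)=\emptyset$. By (\ref{values}) there is no regulous solution. Yet the equation has continuous rational solutions on two half spaces that cover $\R^3$, namely
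$$
\Bigl(\frac1{1+u},\,0\Bigr)\ \mbox{ for $u>-1$}\quad\mbox{and}\quad
\Bigl(0,\,\frac{x_2^3}{x_1^2-ux_2^2}\Bigr)\ \mbox{ for $u<0$}.
$$
Thus regulous solvability is not a local question in the Euclidean topology.
\end{exmp}

\subsection*{Regulous functions}{\ }

We need three properties of regulous functions. They specialize along $k$-divisors, they extend from closed subvarieties, and they satisfy a selection theorem.

\begin{lem}\label{values}
Let $\phi$ be a regulous function on $X(k)$ and $E$ a $k$-divisor over $z'$ with center $z$. Then $\phi(z')\in\OO_E$ and its residue is $\phi(z)$.

Consequently, a regulous solution $\phi$ of $\D$ satisfies $\phi(z)\in\D^\flat(z)$ for every $k$-dense $z$.
\end{lem}

Proof. Let $\pi:W\to\overline{z'}$ be as in (\ref{flat}) and set $g:=\phi(z')$. After shrinking $W$ around the generic point of $E$, we may assume that $g$ has no zeros or poles outside $E$, or that $g=0$. The continuous function $\phi\circ\pi$ equals $g$ on a dense subset of $W(k)$ by (\ref{conv}.1). A pole along $E$ would make $g$ unbounded near the $k$-points of $E$. Thus $g$ is regular and equals $\phi\circ\pi$ on all of $W(k)$. Restricting to $E(k)$ gives the first claim.

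Let $\phi$ be a regulous solution and $y$ a $k$-dense point over $z$. The condition $(\phi\circ p,1)\in L$ holds at the $k$-points of $\bar y$, hence at $y$. So $\phi(z)\in\D(z)$. The second claim now follows from the first by descending induction on $\dim\bar z$. \qed

\medskip

The next result is the extension theorem of Koll\'ar and Nowak \cite{kn}. We include a proof that covers all our fields at once.

\begin{lem}\label{ext}
Assume that $k\neq\C$. Let $Z\subset\A^n$ be closed. Then every regulous function $f$ on $Z(k)$ extends to a regulous function $F$ on $k^n$.
\end{lem}

Proof. We use Noetherian induction. We also require that, outside $Z(k)$, the function $F$ be a quotient of polynomials whose denominator has no zeros there. We may assume that $Z(k)$ is Zariski dense in $Z$ and that $Z\neq\emptyset,\A^n$.

Choose polynomials $P_1,Q_1$ such that $W:=Z\cap(Q_1=0)$ is not all of $Z$ and $f=P_1/Q_1$ on $(Z\setminus W)(k)$. Subtract from $f$ an extension of $f|_{W(k)}$ given by induction. We may then assume that $f=0$ on $W(k)$ and $f=P/Q$ on $(Z\setminus W)(k)$, where the zero set of $Q$ in $Z(k)$ is exactly $W(k)$.

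By (\ref{conv}.3) there is a polynomial $h$ whose zero set in $k^n$ is $Z(k)$. Let $\Phi$ be an anisotropic binary form of degree $e\geq2$ with $\Phi(1,0)=1$. Set $g:=P/Q$ and
$$
F:=\frac{PQ^{Ne-1}}{\Phi(Q^N,h)}\ \mbox{ outside $W(k)$},\qquad F:=0\ \mbox{ on $W(k)$}.
$$
Then $F$ extends $f$ and is regular outside $W(k)$. Since $|\Phi(a,b)|\geq c\max(|a|,|b|)^e$, at the points where $Q\neq0$ we have
$$
|F|\leq C\,|g|\cdot\min\bigl(1,|Q^N/h|^e\bigr).
\eqno{(\ref{ext}.1)}
$$

It remains to prove continuity along $W(k)$ for large $N$. Take a proper birational morphism $\pi:V\to\A^n$ such that $V$ is smooth, $g$ extends to a morphism $V\to{\mathbb P}^1$, and the divisor of $h\circ\pi$ has smooth components. Let $m$ be the largest multiplicity in this divisor and take $N>m$. By (\ref{conv}.1--2), $\pi$ is surjective on $k$-points.

Let $x_j\to x\in W(k)$. Since $F=0$ where $Q=0$, we may assume that $Q(x_j)\neq0$. Passing to a subsequence, the $x_j$ have lifts $y_j$ that converge to some $y\in V(k)$. If $g(y)=0$, then $F(x_j)\to0$ by (\ref{ext}.1).

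Assume that $g(y)\neq0$, and let $E$ be a component of $(h\circ\pi=0)$ through $y$. If $Q\circ\pi$ were not identically zero on $E$, then $y$ would be a limit of points $y'\in E(k)$ lying over $Z\setminus W$. At these, $g(y')=f(\pi(y'))\to0$, a contradiction. Thus $h\circ\pi$ divides $(Q\circ\pi)^m$ near $y$. Now (\ref{ext}.1) gives $|F(x_j)|\leq C'|Q(x_j)|^{(N-m)e-1}\to0$. \qed

\begin{defn}\label{lsc.defn}
Consider a family of nonempty affine subspaces $G(x)\subset k^r$ for $x\in X(k)$. It is {\it constructible} if $X(k)$ is a finite disjoint union of sets $S(k)$, with $S$ locally closed, on each of which
$$
G(x)=\{v:(v,1)\in M(x)\}\quad\mbox{for a subbundle $M\subset\OO_S^{r+1}$}.
$$
It is {\it lower semicontinuous} if $\operatorname{dist}(v,G(x_j))\to0$ whenever $x_j\to x$ and $v\in G(x)$.
\end{defn}

The projection argument below is modeled on the construction of continuous semialgebraic sections in \cite{fk, at}.

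\begin{prop}\label{select}
Assume that $k\neq\C$ and $X$ is affine. Let $G$ be constructible and lower semicontinuous. Given $x_0\in X(k)$ and $v_0\in G(x_0)$, there is a regulous $\phi:X(k)\to k^r$ such that $\phi(x_0)=v_0$ and $\phi(x)\in G(x)$ for all $x$.
\end{prop}

Proof. We first choose, for every linear subspace $V\subset k^r$, a projector $\Pi(V)$ onto $V$ that depends regularly on $V$. For $k=\R$ the orthogonal projection works. In general, let $p_I$ be the Pl\"ucker coordinates of $V$. Let $\Pi_I$ be the projection onto $V$ along the coordinate subspace complementary to $I$. By Cramer's rule, $p_I\Pi_I$ is linear in the Pl\"ucker coordinates. It maps into $V$ and acts on $V$ as multiplication by $p_I$; by continuity this is so even when $p_I=0$. Write an anisotropic form in the $p_I$ as $\Phi=\sum_Ip_I\Phi_I$ and set
$$
\Pi:=\Phi^{-1}\textstyle\sum_I\Phi_I\cdot(p_I\Pi_I).
$$
This is regular at every $k$-point of the Grassmannian, hence bounded.

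For an affine subspace $G$ with direction $V$, set $\rho_G(u):=w+\Pi(V)(u-w)$, where $w\in G$. This does not depend on $w$. It is a retraction onto $G$, and
$$
|\rho_G(u)-w|\leq C|u-w|\quad\mbox{for all $w\in G$},
\eqno{(\ref{select}.1)}
$$
with $C$ independent of $G$.

Now use Noetherian induction. We may assume that $X(k)$ is Zariski dense. There is a nonempty open $U\subset X$ over which $G$ is given by a regular point and a regular frame of its direction. Then $\rho_{G(x)}(u)$ is regular on $U(k)\times k^r$. Set $Z:=X\setminus U$.

By induction there is a regulous section of $G$ over $Z(k)$, with value $v_0$ at $x_0$ if $x_0\in Z$. Extend it to a regulous map $\psi:X(k)\to k^r$ by (\ref{ext}). If $x_0\in U$, add a polynomial map vanishing on $Z$ to get $\psi(x_0)=v_0$. Put
$$
\phi(x):=\rho_{G(x)}\bigl(\psi(x)\bigr).
$$
This is a section of $G$ with $\phi(x_0)=v_0$. It equals $\psi$ on $Z(k)$ and is regulous on $U(k)$. Finally, let $x_j\to x\in Z(k)$. By lower semicontinuity there are $w_j\in G(x_j)$ tending to $\psi(x)$. By (\ref{select}.1),
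$$
|\phi(x_j)-w_j|\leq C|\psi(x_j)-w_j|\to0.
$$
So $\phi$ is continuous at $x$. \qed

\subsection*{Finitely determined descent problems}{\ }

\begin{defn}\label{findet}
A descent problem $\D$ is {\it finitely determined} if the following are equivalent.
\begin{enumerate}
\item $\D$ has a regulous solution.
\item $\D(x)\neq\emptyset$ for every $x\in X(k)$.
\end{enumerate}
If affine subspaces of $k^r$ have empty intersection, then so do at most $r+1$ of them. Thus (2) says that $\D$ can be solved on any $r+1$ points of $Y(k)$. This is the regulous counterpart of the notion introduced in \cite{kol}.
\end{defn}

To reach such a problem we push conditions down from $Y$ to subvarieties of $X$. The proof of the next lemma is the Wronskian test of \cite{kol}.

\begin{lem}\label{fiber}
Let $\D=(p:Y\to X,L)$ be a descent problem, $z\in X$ a $k$-dense point and $Z:=\bar z$. Let $T\subset Y$ be the union of those irreducible components of the Zariski closure of $p^{-1}(Z)(k)$ that dominate $Z$. Then there are a smooth dense open $S\subset Z$ and a subbundle $M\subset\OO_S^{r+1}$ with the following properties.
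\begin{enumerate}
\item Every $k$-point of $Y$ over $S$ lies on $T$.
\item For every $x\in S(k)$,
$$
M(x)=\{w\in k^{r+1}: w\in L(y)\mbox{ for all $y\in T(\bar k)$ over $x$}\}.
$$
\item $\D(z)=\{v:(v,1)\in M(z)\}$.
\end{enumerate}
\end{lem}

Proof. Let $t_i$ be the generic points of $T$. Let $M(z)\subset k(z)^{r+1}$ consist of the vectors that lie in $L(t_i)$ for all $i$. Spread it out to a subbundle $M$ over a smooth dense open $S$. Removing the images of the non-dominant components gives (1).

A local section of $M$ pulls back to a section of $L$ at the $t_i$, hence at all points of $T$ over its domain. This proves the inclusion $\subset$ in (2). It also proves (3), because the $t_i$ are $k$-dense and every $k$-dense point over $z$ lies on $T$.

For the other inclusion, fix $i$. On an irreducible affine neighborhood $T_i$ of $t_i$ in $T$, the bundle $L$ is the common kernel of finitely many linear forms $\ell_a$. Let $e_1,\dots,e_n$ be a basis of the $k(z)$-span of their coefficients, and write
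$$
\ell_a=\textstyle\sum_be_b\,\ell_{ab},
$$
where the $\ell_{ab}$ are linear forms over $k(z)$. Taken together for all $i$, the $\ell_{ab}$ cut out $M(z)$. After shrinking $S$ and $T_i$, all these functions are regular and the $\ell_{ab}$ cut out every fiber of $M$.

The generic fiber of $T_i\to Z$ is geometrically reduced. So the $e_b$ are linearly independent as functions on its geometric points. Hence $\det\bigl(e_b(y_c)\bigr)$ is not identically zero on the $n$-fold fiber product over $z$. Shrinking $S$ again, over every $x\in S(k)$ there are $y_1,\dots,y_n\in T_i(\bar k)$ where this determinant is nonzero. If $w\in L(y_c)$ for all $c$, then $\sum_be_b(y_c)\ell_{ab}(w)=0$ for all $a,c$. Thus $\ell_{ab}(w)=0$ for all $a,b$. \qed

\begin{say}[The scion $\D_s$]\label{scion}
Starting with $\D_0:=\D$ and with the Zariski closure $Z_0$ of $X(k)$, we construct descent problems $\D_i$ and closed subvarieties $Z_i\subset X$ with Zariski dense $k$-points.

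Assume that $Z_i\neq\emptyset$. For each irreducible component $Z$ of $Z_i$ do the following.
\begin{enumerate}
\item Apply (\ref{fiber}) to $\D_i$ and $Z$ to get $T_Z$, $S_Z$ and $M_Z$. Shrink $S_Z$ so that it misses the other components of $Z_i$.
\item View $M_Z$ as a morphism from $S_Z$ to a Grassmannian and resolve the closure of its graph. This gives a proper birational morphism $q_Z:Y_Z\to Z$ that is an isomorphism over $S_Z$, with $Y_Z$ smooth. The bundle $M_Z$ extends to a subbundle $L_Z\subset\OO_{Y_Z}^{r+1}$.
\end{enumerate}
Let $\D_{i+1}$ be the sum of $\D_i$ and all the $(q_Z,L_Z)$. Let $Z_{i+1}$ be the Zariski closure of the $k$-points of $Z_i\setminus\bigcup S_Z$.

The dimension of $Z_i$ drops at each round, so the process ends after at most $\dim X+1$ rounds. We denote the last problem by $\D_s$ and, borrowing the term from \cite{kol}, call it a {\it scion} of $\D$. Note that $X(k)$ is the disjoint union of the sets $S_Z(k)$ from all rounds.
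\end{say}

In general $\D_s$ has fewer continuous solutions than $\D$. The loss comes only from points that are not defined over $k$.

\begin{lem}\label{cont}
Assume that for every $Z$ in (\ref{scion}), the fibers of $T_Z\to Z$ over the $k$-points of some dense open subset of $Z$ have Zariski dense $k$-points. Then every continuous solution of $\D$ is a solution of $\D_s$.
\end{lem}

Proof. Let $\phi$ be a continuous solution of $\D_i$ and $Z$ a component of $Z_i$. By the assumption and (\ref{fiber}.2), $(\phi(x),1)\in M_Z(x)$ for all $k$-points $x$ of a dense open subset of $Z$. These points are dense in $Y_Z(k)$ by (\ref{conv}.1). By continuity, $\phi$ solves $(q_Z,L_Z)$. Thus it solves $\D_{i+1}$. \qed

\subsection*{The main theorem and its consequences}{\ }

\begin{thm}\label{main}
Let $k$ be $\R$ or a finite extension of $\Q_p$. Let $\D$ be a descent problem over an affine $k$-variety $X$, for instance a linear system with regulous coefficients. Then the scion $\D_s$ is finitely determined and has the same regulous solutions as $\D$. Moreover, the following are equivalent.
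\begin{enumerate}
\item $\D$ has a regulous solution.
\item $\D^\flat(x)\neq\emptyset$ for every $x\in X(k)$.
\item $\D_s(x)\neq\emptyset$ for every $x\in X(k)$.
\end{enumerate}
If these hold, then $\D^\flat(x)=\D_s(x)$ is the set of values at $x$ of the regulous solutions.
\end{thm}

Condition (2) involves no choices, while (3) can be computed. The proof is in the last section; we give the applications first.

\begin{cor}\label{decide}
Let $k$ be $\R$ or $\Q_p$, and let $k_0\subset k$ be the subfield of algebraic numbers. There is an algorithm that takes an affine variety $X$ and a system (\ref{reg}.1) with polynomial coefficients, both defined over $k_0$, and decides whether the system has a regulous solution on $X(k)$.
\end{cor}

Proof. Irreducible $k_0$-varieties stay irreducible over $k$. The truth in $k$ of first order sentences with coefficients in $k_0$ is decidable, by Tarski's theorem for $\R$ and by \cite{ak} for $\Q_p$. So the Zariski closure of the $k$-points of a $k_0$-variety can be computed over $k_0$: keep the components that have a smooth $k$-point, replace the others by their singular loci, and repeat.

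The remaining operations in (\ref{fiber}) and (\ref{scion}) are irreducible decomposition, elimination, linear algebra over function fields, and resolution of singularities. All are effective; for the last see \cite{bm}. Finally, (\ref{main}.3) is a first order sentence. \qed

\begin{cor}\label{complex}
Let $X$ be a complex affine variety. Assume that a system (\ref{reg}.1) with polynomial coefficients has a continuous solution on $X(\C)$. Then it has a solution whose real and imaginary parts are regulous on the underlying real variety.

In particular, if $g$ is in the continuous closure of $(f_1,\dots,f_r)\subset\C[z_1,\dots,z_n]$, then $g=\sum\phi_if_i$ where the $\phi_i$ are continuous on $\C^n$ and rational in $z,\bar z$.
\end{cor}

Proof. Run (\ref{scion}) with $k=\C$. The assumption of (\ref{cont}) is automatic, so all the $\D_s(x)$ are nonempty. By (\ref{lsc}) below they form a constructible, lower semicontinuous family.

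Real and imaginary parts of regular functions are regular on the Weil restriction. So the $\D_s(x)\subset\R^{2r}$ form a constructible, lower semicontinuous family on the Weil restriction of $X$ to $\R$. Apply (\ref{select}) over $\R$. \qed

\medskip

Next we find the exact range of validity of the theorem of \cite{kk17}.

\begin{cor}\label{classif}
Let $X$ be a real affine variety with Zariski dense real points, and let $\nu:X^\nu\to X$ be its normalization. The following are equivalent.
\begin{enumerate}
\item Every linear system on $X(\R)$ with regulous coefficients that has a continuous solution has a regulous solution.
\item The same holds for single equations with polynomial coefficients.
\item $\dim X\leq2$, and every irreducible curve $C\subset X^\nu$ with infinitely many real points has the following property. For all but finitely many real points $x\in\nu(C)$, all points of $C$ over $x$ are real.
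\end{enumerate}
\end{cor}

For example, (3) holds for normal surfaces and for $x_1^2=(1+u^2)x_2^2$. It fails for the Whitney umbrella.

\medskip

Proof. Clearly (1) implies (2).

Assume (3). We check the assumption of (\ref{cont}); then (1) follows from (\ref{main}). There is nothing to prove if $Z$ is a point, since $T_Z$ has Zariski dense real points. The components of $T_Z$ that lie in the original strata embed into $X$, so they cause no problem. Any other component lies in some $Y_{Z'}$ with $Z\subsetneq Z'$. So $Z$ is a curve and $Z'$ is a 2-dimensional component of $X$. The map from $Y_{Z'}$ to the normalization of $Z'$ is an isomorphism outside finitely many points of the target. Our component is therefore birational over $Z$ to a curve $C$ as in (3), and its general real fibers consist of real points.

It remains to show that (2) fails if (3) does.

\medskip
{\it Case 1: $\dim X\geq3$.} Take a smooth real point of $X$ of local dimension $\geq3$. Choose regular functions $x_1,x_2,u$ on $X$ that are part of a local coordinate system centered there. The equation (\ref{reg}.2) has the solution (\ref{reg}.3), which is continuous because $|\phi_2|\leq\frac43|x_1|$.

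Any solution satisfies $\phi_1=u^{1/3}$ at the points where $x_1=u^{1/3}x_2\neq0$. A continuous solution therefore satisfies $\phi_1=u^{1/3}$ on $(x_1=x_2=0)$ near our point. If it were regulous, $u$ would be a cube in the function field of the component of $(x_1=x_2=0)$ through this point. But $u$ has a simple zero along a divisor of that component.

\medskip
{\it Case 2: $\dim X=2$ and some curve $C$ violates (3).} Let $c\in\R[X]$ be a nonzerodivisor such that $c\cdot\R[X^\nu]\subset\R[X]$. Let $B:=(c=0)$ and $B':=\nu^{-1}(B)$, both reduced. Then $\nu$ is an isomorphism outside $B$, so $C\subset B'$.

For a general $w\in\R[X^\nu]$ there is a finite set $\Sigma\subset B$ outside which $B$ is a smooth curve, $B'\to B$ is \'etale, and $w$ separates the points in each geometric fiber. Pick a real point $x_0\in\nu(C)\setminus\Sigma$ with a non-real point $y_0\in C$ over it. Make three further choices.
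\begin{itemize}
\item $e\in\R[X]$ vanishes on $\Sigma$ but not at $x_0$.
\item $h\in\R[X^\nu]$ is the sum of the squares of real generators of the ideal of $\{y_0,\bar y_0\}$. It vanishes at $y_0$ and has no real zeros.
\item $d$ bounds the number of points in the geometric fibers of $\nu$.
\end{itemize}
Consider the equation
$$
\textstyle\sum_{i=0}^{d-1}(c\,h\,w^i)\,\phi_i=c\,e^N .
$$
Its coefficients are in $\R[X]$. It is vacuous on $B$, and outside $B$ it reads
$$
\textstyle\sum_i\phi_i(\nu(y))\,w(y)^i=e^N(\nu(y))/h(y).
\eqno{(\ref{classif}.4)}
$$

A continuous solution also satisfies (\ref{classif}.4) at the general real points of $C$, since these are smooth points of $X^\nu$. Suppose that it is regulous. The values of the $\phi_i$ at the generic point of $\nu(C)$ are regular at $x_0$ by (\ref{values}). So the left side of (\ref{classif}.4), as a rational function on $C$, is regular at $y_0$. The right side has a pole there. Hence there is no regulous solution, whatever $N$ is.

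We now construct a continuous solution for large $N$. For $x\in B(\R)\setminus\Sigma$, consider the polynomial of least degree that takes the value $1/h(y)$ at $w(y)$ for every real $y$ over $x$. (It is $0$ if there is no such $y$.) Let $\phi^0(x)\in\R^d$ be its coefficient vector. The number of real points over $x$ is locally constant, so $\phi^0$ is continuous and semialgebraic. By \cite[Prop.~2.6.4]{bcr}, for large $N$ the map $e^N\phi^0$, set equal to $0$ where $e=0$, is continuous on $B(\R)$. Extend it to a continuous map $\phi$ on $X(\R)$.

The right side of (\ref{classif}.4) minus the left side is now a continuous function on $X^\nu(\R)$ that vanishes over $B$. Since $\nu$ is proper and is an isomorphism outside $B$, this function descends to a continuous function on $X(\R)$, equal to $0$ on $B(\R)$. Adding it to $\phi_0$ gives a continuous solution. \qed

\subsection*{Proof of Theorem \ref{main}}{\ }

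Two things need to be shown about $\D_s$. It contains enough conditions for the selection theorem (\ref{select}) to apply, and each of these conditions is forced on regulous solutions. Both statements hold for every $k$, including $\C$.

\begin{prop}\label{lsc}
With the notation of (\ref{scion}),
$$
\D_s(x)=\{v\in k^r:(v,1)\in M_Z(x)\}\quad\mbox{for $x\in S_Z(k)$}.
\eqno{(\ref{lsc}.1)}
$$
If $\D_s(x)\neq\emptyset$ for all $x\in X(k)$, then the $\D_s(x)$ form a constructible, lower semicontinuous family.
\end{prop}

Proof. Let $Z$ be a component of $Z_i$ and $x\in S_Z(k)$. Among the varieties added to $\D_i$ in this round or later, only $Y_Z$ has a point over $x$. That point is unique and imposes the condition on the right side of (\ref{lsc}.1). By (\ref{fiber}.1--2), this condition implies those coming from the $k$-points of $\D_i$ over $x$. This proves (\ref{lsc}.1), and hence constructibility.

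Let $x_j\to x$ and $v\in\D_s(x)$. It is enough to find a subsequence along which $\operatorname{dist}(v,\D_s(x_j))\to0$. We may thus assume that all $x_j$ lie in the same $S_Z(k)$. Lift them to $y_j\in Y_Z(k)$. Since $Y_Z\to X$ is proper, we may also assume that the $y_j$ converge to a point $y\in Y_Z(k)$ over $x$.

The pair $(q_Z,L_Z)$ is part of $\D_s$, so $(v,1)\in L_Z(y)$. As $L_Z$ is a vector bundle, there are vectors in $L_Z(y_j)=M_Z(x_j)$ that converge to $(v,1)$. Divide them by their last coordinates. By (\ref{lsc}.1) we get points of $\D_s(x_j)$ that converge to $v$. \qed

\begin{prop}\label{forced}
$\D^\flat(z)\subset\D_s(z)$ for every $k$-dense point $z\in X$.
\end{prop}

Proof. We show by induction on $i$ that $\D^\flat(z)\subset\D_i(z)$ for all $k$-dense $z$. For $i=0$ this holds by definition.

Assume it for $i$. Let $Z$ be a component of $Z_i$ with generic point $z'$. By induction and (\ref{fiber}.3),
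$$
(v',1)\in M_Z(z')\quad\mbox{for every $v'\in\D^\flat(z')$}.
\eqno{(\ref{forced}.1)}
$$
Let $y\in Y_Z$ be a $k$-dense point with image $z$, and let $v\in\D^\flat(z)$. We need to show that $(v,1)\in L_Z(y)$. If $y$ is the generic point, this is (\ref{forced}.1).

Otherwise, pass to a neighborhood of $y$ in $Y_Z$ where $\bar y$ is smooth, and blow up $\bar y$. The divisor $E$ over $\bar y$ is the projectivization of a vector bundle on a dense open subset of $\bar y$, so its $k$-points are Zariski dense. Thus $E$ is a $k$-divisor over $z'$ with center $z$. By (\ref{flat}), $v$ is the residue of some $v'\in\D^\flat(z')\cap\OO_E^r$.

By (\ref{forced}.1), the vector $(v',1)$ lies in the generic fiber of $L_Z$. Since $L_Z$ is a subbundle, $(v',1)$ is a section of its pull-back to $\operatorname{Spec}\OO_E$. Passing to the residue field gives $(v,1)\in L_Z(y)$. \qed

\begin{say}[End of the proof]
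Let $\phi$ be a regulous solution of $\D$. By (\ref{values}) and (\ref{forced}),
$$
\phi(x)\in\D^\flat(x)\subset\D_s(x)\quad\mbox{for every $x\in X(k)$}.
$$
So $\phi$ solves $\D_s$. Conversely, solutions of $\D_s$ solve $\D$, which is one of its summands. The same inclusions show that (\ref{main}.1) implies (\ref{main}.2), and that (\ref{main}.2) implies (\ref{main}.3).

Assume (\ref{main}.3). By (\ref{lsc}) and (\ref{select}), the family $\D_s(x)$ has a regulous section through any prescribed $v\in\D_s(x)$. Such a section is a regulous solution of $\D_s$. This proves (\ref{main}.1) and shows that $\D_s$ is finitely determined. It also shows that every element of $\D_s(x)$ is the value of a regulous solution, so the inclusion $\D^\flat(x)\subset\D_s(x)$ is an equality. \qed
\end{say}

\begin{thebibliography}{FHMM16}

\bibitem[AK66]{ak}
J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields III. Decidable fields}, Ann. of Math. \textbf{83} (1966), 437--456.

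\bibitem[AS18]{as}
J.~Adamus and H.~Seyedinejad, \emph{On solutions of linear equations with polynomial coefficients}, Ann. Polon. Math. \textbf{121} (2018), 1--6.

\bibitem[AT19]{at}
M.~Aschenbrenner and A.~Thamrongthanyalak, \emph{Whitney's extension problem in o-minimal structures}, Rev. Mat. Iberoam. \textbf{35} (2019), 1027--1052.

\bibitem[Ban24]{ban}
J.~Banecki, \emph{Extension of $k$-regulous functions from varieties of arbitrary dimension}, arXiv:2412.14412, 2024.

\bibitem[BCR98]{bcr}
J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[BM97]{bm}
E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Bre06]{bre}
H.~Brenner, \emph{Continuous solutions to algebraic forcing equations}, arXiv:math/0608611, 2006.

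\bibitem[FHMM16]{fhmm}
G.~Fichou, J.~Huisman, F.~Mangolte, and J.-P.~Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. \textbf{718} (2016), 103--151.

\bibitem[FK13]{fk}
C.~Fefferman and J.~Koll\'ar, \emph{Continuous solutions of linear equations}, From Fourier analysis and number theory to Radon transforms and geometry, Dev. Math., vol.~28, Springer, 2013, pp.~233--282.

\bibitem[KK17]{kk17}
W.~Kucharz and K.~Kurdyka, \emph{Linear equations on real algebraic surfaces}, Manuscripta Math. \textbf{154} (2017), 285--296.

\bibitem[KK18]{kk18}
W.~Kucharz and K.~Kurdyka, \emph{From continuous rational to regulous functions}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro 2018, vol.~II, pp.~719--747.

\bibitem[KN15]{kn}
J.~Koll\'ar and K.~Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. \textbf{279} (2015), 85--97.

\bibitem[Kol12]{kol}
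J.~Koll\'ar, \emph{Continuous closure of sheaves}, Michigan Math. J. \textbf{61} (2012), 475--491.

\end{thebibliography}

\end{document}
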